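\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Hb}{\mathbf H}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Fs}{F^{\mathrm s}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\ppr}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
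\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title[Joint Young measures in BD]{Characterization of the generalized Young measures generated by displacements, rotations and strains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the generalized Young measures generated by the pairs $(u_j,\nabla u_j)$ along sequences that are bounded in BD. These measures record displacement, rotation and strain jointly, although the rotations need not be bounded in $L^1$. The theorem of De Philippis and Rindler describes the strain alone. The joint measure splits into a part on the graph of the limit, governed by a Jensen inequality, and a part off the graph, made of loops and jump profiles. The splitting rests on a substitute for Korn's inequality in $L^1$: every BD-function $u$ is pointwise within $\eps|u|$ of a BV-function whose variation is at most $C_\eps|Eu|(\R^d)$.

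\smallskip\noindent\textsc{MSC (2020):} 49J45 (primary); 26B30, 46E35.
\end{abstract}

\maketitle

\section{Introduction}

A generalized Young measure records the oscillations and concentrations of an $L^1$-bounded sequence \cite{DM,AB}. Under a differential constraint only certain Young measures occur, and since the work of Kinderlehrer \& Pedregal \cite{KP} one expects Jensen inequalities to single them out. Kristensen \& Rindler \cite{KR} confirmed this for BV-gradients. De Philippis \& Rindler \cite{DR} did so for the strains $\E u_j=(\nabla u_j+\nabla u_j^T)/2$. Their conditions are that the barycenter be the symmetric derivative $Eu$ of a function of bounded deformation, and that Jensen's inequality hold almost everywhere for all symmetric-quasiconvex functions of linear growth. Arroyo-Rabasa \cite{AR} and Kristensen \& Rai\c{t}\u{a} \cite{KRa} extended the result to operators of constant rank, for measures that do not concentrate on the boundary. Boundary concentration of gradients is treated in \cite{BKK}.

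These theorems describe the limits of $\int f(x,\E u_j)\,dx$. They do not describe the limits of
\[
 \int_\Omega f(x,u_j,\nabla u_j)\,dx,\qquad |f(x,z,F)|\le C(1+|\Fs|),
\]
where $\Fs$ is the symmetric part of $F$. There are two obstacles. The rotations need not be bounded in $L^1$, by Ornstein's non-inequality \cite{Or}. And the convergence $u_j\to u$ in $L^1$ does not control $u_j$ on the small sets where the strain concentrates.

In BV the second effect was studied by Fonseca \& M\"uller \cite{FM}, by Ka{\l}amajska, Kr\"omer \& Kru\v{z}\'{\i}k \cite{KKK}, and by Rindler \& Shaw \cite{RS}, whose Young measures of liftings are the closest relatives of the objects below. In BD, Caroccia, Focardi \& Van Goethem \cite{CFV} represent $u$-dependent functionals by asymptotic cell formulas. They also exhibit a quasiconvex integrand with the above growth that depends on the rotation. We know of no published characterization of the joint Young measures in BD, and we give one here.

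Let $d\ge2$, let $\Omega\subset\R^d$ be a bounded Lipschitz domain, and let $\M=\R^{d\times d}$. We compactify $\R^d$ to $Z$ and $\M$ to $\overline\M$ by taking closures under the embeddings
\[
 z\mapsto\frac z{1+|z|},\qquad F\mapsto\Bigl(\frac F{1+|F|},\frac{\Fs}{1+|\Fs|}\Bigr).
\]
Let $\Sigma\subset\overline\M$ be the set where the second component has norm one. Its points are the directions in which the strain can blow up, together with the accompanying rotation. Let $\Eb$ be the space of integrands $f$ for which $\tilde f=f/(1+|\Fs|)$ extends continuously to $\overline\Omega\times Z\times\overline\M$, and let $f^\infty$ be the restriction of $\tilde f$ to $\overline\Omega\times Z\times\Sigma$.

A \textbf{joint Young measure} $\nu=(u,\nu_x,\lambda,\nu_x^\infty)$ consists of
\begin{itemize}
\item a map $u\in L^1(\Omega;\R^d)$;
\item an $\Lc^d$-measurable family of probability measures $\nu_x$ on $\M$ with $\pr{|\Fs|,\nu_x}\in L^1(\Omega)$;
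\item a finite positive measure $\lambda$ on $\overline\Omega$ and a $\lambda$-measurable family of probability measures $\nu_x^\infty$ on $Z\times\Sigma$.
\end{itemize}
It is \textbf{generated} by $(u_j)\subset W^{1,1}(\Omega;\R^d)$ if $u_j\to u$ in $L^1$ and, for all $f\in\Eb$,
\[
 \int_\Omega f(x,u_j,\nabla u_j)\,dx\to\ppr{f,\nu}:=\int_\Omega\pr{f(x,u(x),\cdot),\nu_x}\,dx+\int_{\overline\Omega}\pr{f^\infty(x,\cdot),\nu_x^\infty}\,d\lambda .
\]
Every such sequence that is bounded in $\BD(\Omega)$ has a subsequence generating a joint Young measure. The \textbf{barycenter} of $\nu$ is $[\nu]=\pr{\Fs,\nu_x}\Lc^d+\pr{\Fs,\nu_x^\infty}\lambda$.

At a Lebesgue point $x$ of $u$, with value $\tilde u(x)$, we split $\nu_x^\infty$ into its restriction $\nu_x^\gr$ to $\{\tilde u(x)\}\times\Sigma$, regarded as a measure on $\Sigma$, and the remainder $\nu_x^\off$. At all other points, $\nu_x^\gr=0$ and $\nu_x^\off=\nu_x^\infty$.

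We identify $g\in\Hb:=C(Z\times\Sigma)$ with the positively $1$-homogeneous integrand $|\Fs|\,g(z,F/|F|,\Fs/|\Fs|)$, which is set to zero on skew matrices. Define
\begin{align*}
 \Hb^+&=\Bigl\{g\in\Hb:\ \int_{\R^d}g(\psi,\nabla\psi)\,dx\ge0\ \text{ for all }\psi\in C_c^\infty(\R^d;\R^d)\Bigr\},\\
 K_g(a,b,n)&=\inf\Bigl\{\frac1{\omega_{d-1}}\int_Bg(\psi,\nabla\psi)\,dx:\ \psi\in W^{1,1}(B;\R^d),\ \psi=u_{a,b,n}\text{ on }\partial B\Bigr\}.
\end{align*}
Here $B$ is the unit ball, $\omega_{d-1}$ is the area of its equatorial disc, and $u_{a,b,n}(y)$ equals $b$ for $y\cdot n>0$ and $a$ otherwise. The density $K_g$ is of the type used in \cite{FM,RS}. For $h\colon\M\to\R$ and $\varsigma\in\Sigma$ put $h^\#(\varsigma)=\limsup_{F\to\varsigma}h(F)/|\Fs|$. Our main result is the following.

\begin{theorem}\label{thm:main}
A joint Young measure $\nu$ with $\lambda(\partial\Omega)=0$ is generated by some sequence if and only if $u\in\BD(\Omega)$, $[\nu]=Eu$, and the following conditions hold.
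\begin{enumerate}
\item[(i)] At $\Lc^d$-almost every $x$, for all quasiconvex $h$ with $0\le h(F)\le C(1+|\Fs|)$,
\[
 h(\nabla u(x))\le\pr{h,\nu_x}+\pr{h^\#,\nu_x^\gr}\frac{d\lambda}{d\Lc^d}(x).
\]
\item[(ii)] At $\lambda^\perp$-almost every $x$, for all $g\in\Hb^+$,
\[
 \pr{g,\nu_x^\off}\ge0 .
\]
Here $\lambda^\perp$ is the part of $\lambda$ that is singular with respect to $\Hc^{d-1}\llcorner J_u$.
\item[(iii)] At $\Hc^{d-1}$-almost every $x\in J_u$, for all $g\in\Hb^+$,
\[
 \pr{g,\nu_x^\infty}\frac{d\lambda}{d\Hc^{d-1}\llcorner J_u}(x)\ge K_g(u^-(x),u^+(x),n_u(x)).
\]
\end{enumerate}
\end{theorem}

Here $\nabla u$ is the approximate gradient, which need not be integrable, and $J_u$ is the jump set. Conditions (i) and (ii) are decoupled: strain carried at displacements other than $\tilde u(x)$ gives no help in the Jensen inequality.

In contrast to \cite{DR}, the singular part is constrained. For instance, $\pm\nabla^2\Phi(z):F$ lies in $\Hb^+$ for $\Phi\in C_c^\infty(\R^d)$, being the integrand of $\operatorname{div}\nabla\Phi(\psi)$. Hence opposite strains concentrating at two different displacements cannot cancel each other. Once the displacement is forgotten, the singular part is again unconstrained, even if the rotation is kept (Corollary~\ref{cor:rot}). The same corollary with the rotation forgotten is the theorem of \cite{DR} for $\lambda(\partial\Omega)=0$.

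We do not treat concentration on $\partial\Omega$. Like quasiconvexity, membership of $\Hb^+$ is a variational condition, and we claim no pointwise description of it.

To separate $\nu^\gr$ from $\nu^\off$ one has to truncate the generating sequence. In BV this is done by composition, which does not preserve a bound in BD. We use the following result instead.

\begin{theorem}\label{thm:korn}
For every $\eps>0$ there is $C=C(d,\eps)$ such that for every $u\in\BD(\R^d)$ there is $w\in\BV(\R^d;\R^d)$ with
\[
 |w-u|\le\eps|u|\quad\text{a.e.},\qquad |Dw|(\R^d)\le C\,|Eu|(\R^d).
\]
If $u\in C_c^\infty(\R^d;\R^d)$, one can take $w\in W^{1,1}$.
\end{theorem}

This fails for $\eps=0$ by \cite{Or}, and BV is not even dense in BD for the BD-norm, as Lahti \& Nguyen \cite{LN} have shown. Other substitutes for Korn's inequality remove an exceptional set \cite{CCS}, subtract a piecewise rigid motion in the plane \cite{Fr}, or assume that the approximate gradient is integrable \cite{Ca}.

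The proof of Theorem~\ref{thm:korn}, in Section~\ref{sc:korn}, rests on one-dimensional slices. Summing their irregularity over all scales is an idea from quantitative differentiation, see Cheeger, Kleiner \& Naor \cite{CKN}. We combine it with a compactness argument of velocity-averaging type \cite{GLPS} and with Calder\'on--Zygmund stopping times in the manner of Lerner \cite{Le}. Sections~\ref{sc:local} and~\ref{sc:proof} follow the scheme of local Hahn--Banach arguments and glueing from \cite{Ri,DR}. As in \cite{DR}, the singular part is handled by the structure theorem of \cite{DR16} and the convexity theorem of Kirchheim \& Kristensen \cite{KK}.

\section{Setup and preliminary results}

\subsection{Functions of bounded deformation}
A \emph{rigid motion} is an affine map with skew gradient. We write $B_r=B(x,r)$. If $R$ is a best rigid approximation of $u$ in $L^1(B_r)$, then
\begin{equation}\label{eq:poinc}
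 r^{-1}\|u-R\|_{L^1(B_r)}+\|u-R\|_{L^{d/(d-1)}(B_r)}+\|u-R\|_{L^1(\partial B_r)}\le C|Eu|(B_r),
\end{equation}
and likewise on cubes. The trace is continuous under strict convergence. See \cite{Te} for these facts.

From \cite{ACD} we use the following. One has $Eu=\E u\,\Lc^d+E^ju+E^cu$, where $E^ju=(u^+-u^-)\odot n_u\,\Hc^{d-1}\llcorner J_u$ and $J_u$ is countably rectifiable. At $x\in J_u$ the maps $u(x+r\,\cdot)$ converge in $L^1_{\rm loc}$ to $u_{u^-,u^+,n_u}$. Moreover, $|Eu|$-almost every point outside $J_u$ is a Lebesgue point. At almost every $x$ we have $(\nabla u)^{\mathrm s}=\E u$ and
\begin{equation}\label{eq:diff}
 \int_{B_r}|u(y)-\tilde u(x)-\nabla u(x)(y-x)|\,dy=o(r^{d+1}).
\end{equation}
By \cite{DR16}, $dEu/d|Eu|$ has the form $a\odot b$ at $|E^cu|$-almost every point.

\subsection{Quasiconvexity}
For continuous $f\colon\M\to\R$ of linear growth put $Qf(F)=\inf\fint_Bf(F+\nabla\phi)\,dx$, the infimum being over $\phi\in C_c^\infty(B;\R^d)$. Then either $Qf\equiv-\infty$, or $Qf$ is quasiconvex with linear growth; see \cite{KP} and \cite[Lemma~2.5]{Kr}.

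A quasiconvex $h$ of linear growth is Lipschitz and rank-one convex. So is the positively $1$-homogeneous function $h^r(F)=\limsup_{t\to\infty}h(tF)/t$, and $h(F+a\otimes b)\le h(F)+h^r(a\otimes b)$.

\begin{theorem}[\cite{KK}]\label{thm:KK}
Let $k\colon\M\to\R$ be rank-one convex and positively $1$-homogeneous, and let $a,b\in\R^d$. Then there is a linear function $\ell\le k$ with $\ell(a\otimes b)=k(a\otimes b)$.
\end{theorem}

If $k\le C|\Fs|$, then $\ell$ vanishes on skew matrices.

\subsection{Joint Young measures}
The space $\Eb$ is separable, so generating sequences may be taken smooth. Let $\Eb_0$ consist of the $x$-independent integrands. We call $f\in\Eb_0$ \emph{Lipschitz} if $\tilde f$ is Lipschitz on $Z\times\overline\M$, and $g\in\Hb$ Lipschitz if it is so on $Z\times\Sigma$. Such integrands are dense, and they are Lipschitz in $F$, uniformly in $z$. For every $f\in\Eb$ and $\eps>0$,
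\begin{equation}\label{eq:rec}
 |f-f^\infty|\le\eps|\Fs|+C_\eps .
\end{equation}

If $(u_j)$ is bounded in BD, a subsequence converges in $L^1$, and the push-forwards of $(1+|\E u_j|)\Lc^d$ under $(x,u_j,\nabla u_j)$ converge weakly* on $\overline\Omega\times Z\times\overline\M$. By the Calder\'on--Zygmund weak-type estimate, $(\nabla u_j)$ is bounded in measure. Off $\Sigma$ the limit is therefore given by a classical Young measure. This proves the compactness statement made in the introduction.

We identify $\nu$ with the measure representing $\tilde f\mapsto\ppr{f,\nu}$. Its first marginal is
\[
 m=\pr{1+|\Fs|,\nu_x}\Lc^d+\lambda .
\]
Disintegrate it as $m\otimes\mu_x$ and write $\mu_x(f)=\int\tilde f\,d\mu_x$. For $m$-almost every $x$,
\begin{equation}\label{eq:loc}
 \ppr{1_{B_r}f,\nu}=(\mu_x(f)+o(1))\,m(B_r)\qquad\text{for all }f\in\Eb_0 .
\end{equation}

Suppose that $u\in\BD(\Omega)$ and $[\nu]=Eu$, so that $|Eu|\le m$. We call $x$ a \emph{regular}, \emph{Cantor} or \emph{jump} point if $\Lc^d$, $|E^cu|$ or $|E^ju|$, respectively, has positive density with respect to $m$ at $x$. We call it \emph{free} if all three densities vanish. We always discard the $m$-null set where \eqref{eq:loc}, the facts recalled above, or the differentiation theorem for the densities in use fail. At a regular point,
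\[
 \frac{dm}{d\Lc^d}(x)\,\mu_x(f)=\pr{f(\tilde u(x),\cdot),\nu_x}+\pr{f^\infty,\nu_x^\infty}\frac{d\lambda}{d\Lc^d}(x).
\]
At the other points,
\begin{equation}\label{eq:sing}
 \mu_x(f)=\pr{f^\infty,\nu_x^\infty},\qquad\int_{B_r}\pr{1+|\Fs|,\nu_y}\,dy=o(m(B_r)).
\end{equation}
At a jump point, $m(B_r)/(\omega_{d-1}r^{d-1})$ tends to the density in (iii). The measure $\lambda^\perp$ is carried by the regular, Cantor and free points.

\section{Korn's inequality up to a relative error}\label{sc:korn}

Let $u\in C_c^\infty(\R^d;\R^d)$. A dyadic cube $Q$ has side $\ell(Q)$, center $x_Q$ and parent $\hat Q$, and $sQ$ is the concentric cube of side $s\ell(Q)$. A \textbf{weight} is a function $\gamma\ge0$ on the dyadic cubes, depending on $u$, such that
\[
 \sum_Q\gamma(Q)\,\ell(Q)^{d-1}\le C\|\E u\|_{L^1}.
\]
Here $C$ may depend on the parameters of the construction, but not on $u$. Put
\[
 \kappa=\tfrac12\,6^{-d},\qquad z_Q=\fint_{3Q}u,\qquad\osc(Q)=\fint_{3Q}|u-z_Q| .
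\]
For a rigid motion $R$, possibly constant, let $\delta(R,Q)$ be the least $\delta$ such that $|u-R|\le\delta$ on a subset of $3Q$ of measure $\kappa|3Q|$.

Two elementary facts will be used often. The supremum of an affine map on a cube is controlled by its mean modulus on any subset of fixed relative measure. And a closed half-space meeting $\overline{3Q}$ contains a cube of side $\ell(Q)$ inside $\overline{5Q}\subset\overline{3\hat Q}$; this cube has measure $2\kappa|3\hat Q|$.

The main estimate says that, unless a weight is paid, each value of $u$ is nearly attained on a fixed fraction of every larger cube.

\begin{proposition}\label{prop:popular}
For every $\eps>0$ there is a weight $\gamma$ such that, for all dyadic $T$ and all $p\in T$,
\[
 \sum_{p\in Q\subset T}\gamma(Q)<|u(p)|\quad\Longrightarrow\quad\delta(u(p),T)\le\eps|u(p)| .
\]
\end{proposition}

\subsection{Slices}
For a line $L$ with unit direction $\xi$ put $u_L=u\cdot\xi$ on $L$. Then $u_L'=\E u\,\xi\cdot\xi$, and the slices of a rigid motion are constant. We write $dL$ for the invariant measure on lines.

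Fix $N\ge2$. For $g\in C^1_c(\R)$ and $r>0$ let $o^\pm=\max_{0\le s\le r}|g(t\pm s)-g(t)|$, and put
\[
 \beta_r(t)=\begin{cases}\min(o^+,o^-)&\text{if }\max(o^+,o^-)\ge|g(t)|/N,\\0&\text{otherwise.}\end{cases}
\]
Let $\beta_r(y,\xi)$ be this quantity for the slice of $u$ through $y$ in direction $\xi$, taken at $y$. Set
\[
 \gamma_N(Q)=\frac1{|Q|}\int_{NQ}\int_{\mathbb S^{d-1}}\beta_{N\ell(Q)}(y,\xi)\,d\xi\,dy .
\]

\begin{lemma}\label{lem:slices}
$\gamma_N$ is a weight.
\end{lemma}

\begin{proof}
It suffices to show that $\sum_rr^{-1}\int\beta_r\,dt\le C_N\int|g'|$, where $r$ runs through $N2^{\mathbb Z}$. We split the pairs $(t,r)$ with $\beta_r(t)>0$ into two classes.

Suppose first that $\min o^\pm\ge|g(t)|/(8N)$. Choose $\sigma\in2^{\mathbb Z}$ with $\sigma\le\min o^\pm<2\sigma$, so that $|g(t)|<16N\sigma$. The measure $\pi_\sigma=1_{\{\sigma/4\le|g|\le17N\sigma\}}|g'|\,dt$ gives mass at least $\sigma/2$ to both $[t-r,t]$ and $[t,t+r]$. Cut $\R$ into consecutive intervals of $\pi_\sigma$-measure $\sigma/4$, the last one possibly lighter. The interval $I$ containing $t$ has length at most $2r$, and $|I|\sum_{r\ge|I|/2}r^{-1}\le4$. So this class contributes at most $\sum_\sigma2\sigma\cdot4\cdot4\pi_\sigma(\R)/\sigma\le C_N\int|g'|$.

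In the other class we have, up to reflection, $o^+<|g(t)|/(8N)$ and $o^-\ge|g(t)|/N$. We use $\beta_r(t)\le\int_t^{t+r}|g'(s)|\,ds$. Fix $s$, and let $J$ be the largest interval with right endpoint $s$ on which $|g-g(s)|\le|g(s)|/(3N)$. If $(t,r)$ is in this class and $s\in[t,t+r]$, then $t\in J$. The point of $[t-r,t]$ realizing $o^-$ is not in $J$, so $|J|\le2r$. Hence $|g'(s)|$ is counted with total coefficient at most $|J|\sum_{r\ge|J|/2}r^{-1}\le4$.
\end{proof}

\begin{lemma}\label{lem:inmeasure}
Let $U\subset\R^d$ be open and let $(v_k(x)-v_k(y))\cdot(x-y)\to0$ locally in measure on $U\times U$. Then $v_k-R_k\to0$ locally in measure on $U$, for suitable rigid motions $R_k$.
\end{lemma}

\begin{proof}
By Fubini's theorem, choose $x_0^k,\dots,x_d^k$ in fixed small balls around the vertices of a simplex in $U$ so that the given quantity tends to zero at the pairs $(x_i^k,x_j^k)$, and locally in measure at the pairs $(x_i^k,\cdot)$. The affine map interpolating $v_k$ at these points has symmetric gradient tending to zero. So $(v_k-R_k)(x_i^k)\to0$ for some rigid $R_k$. Then $(v_k-R_k)(y)\cdot(y-x_i^k)\to0$ locally in measure for each $i$, and the vectors $y-x_i^k$ span $\R^d$ with locally uniform bounds.
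\end{proof}

\begin{lemma}[Two phases]\label{lem:phases}
Let $Q$ be a unit cube and let $u_k\in C_c^\infty(\R^d;\R^d)$ satisfy $\gamma_k(Q)\to0$, where $\gamma_k$ is computed for $u_k$. Then a subsequence converges locally in measure, in $\R^d\cup\{\infty\}$, to a map that is a rigid motion or $\infty$ on each of two complementary half-spaces. In the interior of the set where the limit is finite, the convergence holds in $L^1_{\rm loc}$.
\end{lemma}

\begin{proof}
Write $\beta^k$ for the function $\beta_k$ of $u_k$ with $N=k$. Then $\beta^k\to0$ in $L^1_{\rm loc}(dy\,d\xi)$. Let a subsequence generate the classical Young measure $(\sigma_y)$ on $\R^d\cup\{\infty\}$, and let $\pi$ be the restriction of $dy\otimes\sigma_y$ to finite values.

\step{Step 1: $\pi$ is carried by countably many graphs of rigid motions.}
Fix $\eps>0$. If $|u_k(x)|<k\eps$ and $\beta^k(x,\xi)<\eps$, the slice varies by less than $\eps$ on one of the two unit segments issuing from $x$. So, outside a set of vanishing measure, each $x$ at which $u_k$ stays bounded satisfies
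\[
 |(u_k(x)-u_k(y))\cdot(x-y)|\le\eps|x-y|
\]
for asymptotically at least half of the points $y\in B(x,1)$. Such pairs with $|u_k(y)|\ge M$ have measure $O(1/M)$ locally, since $x-y$ is then almost orthogonal to $u_k(y)$. The pairs $(u_k(x),u_k(y))$ generate $\sigma_x\otimes\sigma_y$. Let $k\to\infty$, $M\to\infty$ and $\eps\to0$. We find that for $\pi$-almost every $(x,z)$, the set of $(y,z')$ with $(z-z')\cdot(x-y)=0$ has positive $\pi$-measure.

Put $\Phi(x,z)=(1,x,z,x\cdot z)\in\R^{2d+2}$. The last relation says that $\Phi(x,z)$ and $\Phi(y,z')$ are orthogonal for a nondegenerate symmetric bilinear form. Exhausting by dimension, write $\Phi_\#\pi$ as a countable sum of nonzero measures, each carried by a subspace and vanishing on its proper subspaces.

For each piece, with subspace $V$, there is a piece, with subspace $V'$, such that the orthogonal pairs have positive product measure. Since proper subspaces are null, $V\perp V'$. The $x$-marginals are absolutely continuous, so $V$ and $V'$ project onto the first $d+1$ coordinates. By nondegeneracy both have dimension exactly $d+1$. Thus $z$ and $x\cdot z$ are affine functions of $x$ on the piece, and $z$ is a rigid motion of $x$.

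\step{Step 2: each phase has convex complement.}
Let $R$ be a rigid motion or $\infty$, and put $\theta(y)=\sigma_y(\{R(y)\})$. Let $E_k=\{|u_k-R|\le\eps_k\}$, or $E_k=\{|u_k|\ge1/\eps_k\}$ if $R=\infty$. We choose $\eps_k\to0$ so slowly that $1_{E_k}\overset*\rightharpoonup\theta$. Off $E_k$, the maps $u_k$ then stay away from $R$ in measure.

Write $y_s=(1-s)y_0+sy_1$, and consider the triples $(y_0,y_1,s)$ with $0<s<1$, $y_s\in E_k$ and $y_0,y_1\notin E_k$. Given any one of the three points, the direction $\xi$ of the line is distributed absolutely continuously. So, outside a set of arbitrarily small measure, $\beta^k(y_s,\xi)$ is bounded away from zero on these triples. Hence their measure tends to zero locally.

Next, $\int_0^1(1_{E_k}-\theta)(y_s)\,ds\to0$ in $L^2_{\rm loc}(dy_0\,dy_1)$. To see this, expand the square and note that $(y_0,y_1)\mapsto(y_s,y_{s'})$ is a linear isomorphism for $s\ne s'$. We can therefore pass to the limit and obtain
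\[
 (1-\theta(y_0))\,\theta(y_s)\,(1-\theta(y_1))=0\qquad\text{for almost all }(y_0,y_1,s).
\]
It follows that $\theta=0$ almost everywhere near each point $y_s$, $0<s<1$, for which $y_0$ and $y_1$ are density points of $\{\theta<1\}$; the case $y_0=y_1$ is allowed. Thus $1-\theta$ is the indicator function of an open convex set.

\step{Step 3.}
By Steps 1 and 2, $\sigma_y$ is a Dirac mass and $\R^d$ is partitioned into phases, each containing a half-space. So there are at most two phases. If there are two, both are convex, and hence they are half-spaces.

Let $B'$ be a ball such that the limit is bounded by $M-1$ on $2B'$. The set $2B'\cap\{|u_k|>M\}$ has vanishing measure. So for $y\in B'$, all directions except a uniformly small set contain points with $|u_k|\le M$ on both sides of $y$. If $|u_k(y)|\ge4M$, this gives $\int\beta^k(y,\xi)\,d\xi\ge c|u_k(y)|$. Hence $(u_k)$ is equi-integrable on $B'$.
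\end{proof}

\subsection{Rotations and walls}
Let $\kappa_0=\kappa_0(d)$ be small and let $0<\tau\le1/d$. Define $\rho_\tau(Q)$ as the supremum of $|\nabla R|\ell(Q)$, in the operator norm, over the rigid motions $R$ with
\[
 |R(x_Q)|\le|\nabla R|\ell(Q)/\tau,\qquad\delta(R,Q)\le\kappa_0|\nabla R|\ell(Q).
\]
If there are none, $\rho_\tau(Q)=0$.

\begin{lemma}\label{lem:rot}
$\rho_\tau$ is a weight.
\end{lemma}

\begin{proof}
Write $\rho=\rho_\tau$. Since $\kappa_0$ is small, $\rho\le C\|u\|_\infty$, and $\rho(Q)=0$ unless $u\ne0$ on a fixed fraction of $3Q$. So the sum of $\rho(Q)\ell(Q)^{d-1}$ over $\ell(Q)\ge\ell_1$ is finite for each $\ell_1>0$.

Let $M$ be a large power of two and let $Q^*$ be the ancestor of $Q$ of side $M\ell(Q)$. We claim that for large $N$, each $Q$ with $N\gamma_N(Q)<\rho(Q)$ admits a rigid motion $R_Q$ such that
\[
 \tfrac12\rho(Q)\le|\nabla R_Q|\ell(Q)\le2\rho(Q),\qquad|R_Q(x_Q)|\le2\rho(Q)/\tau,
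\]
and such that $|u-R_Q|\le\kappa_0\rho(Q)$ on two thirds of one of the $2^d$ corner cubes of $3Q^*$ of side $\ell(Q^*)$.

If not, normalize $\ell(Q)=\rho(Q)=1$ and apply Lemma~\ref{lem:phases} to a sequence of counterexamples. The almost optimal motions in the definition of $\rho$ converge along a subsequence. One of the limit phases is within $2\kappa_0$ of their limit on a fraction $\kappa/2$ of $3Q$, and hence within $C\kappa_0$ on all of $3Q$. Its half-space contains an orthant with vertex in $3Q$, and so three quarters of a corner cube. This phase serves as $R_Q$ for large $k$, a contradiction.

The motion $R_Q$ competes in the definition of $\rho(Q^*)$, so $\rho(Q^*)\ge M\rho(Q)/2$. Now fix $Q^*$ and a corner cube. Among the cubes $Q$ assigned to them, let $Q_1$ maximize $\rho$. For any other such $Q$ we have $|R_Q-R_{Q_1}|\le C\rho(Q_1)$ on $Q^*$, and so $|R_{Q_1}(x_Q)|\le C\rho(Q_1)/\tau$. A skew matrix has two singular values equal to its norm. Hence there are at most $C\tau^{-2}M^{d-2}$ such cubes, and together they contribute at most $C(\tau M)^{-2}\rho(Q^*)\ell(Q^*)^{d-1}$. For large $M$ this can be absorbed. The remaining cubes are controlled by $N\gamma_N$.
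\end{proof}

The next lemma says that an interface between two values persists to larger scales.

\begin{lemma}\label{lem:wall}
For every $\eta\in(0,1)$ there is a weight $\gamma$ with the following property. If $Q\subset T$ and $z\in\R^d$ satisfy
\[
 \delta(z,Q)\le|z|/2,\qquad\osc(Q)\ge\eta|z|,\qquad\sum_{Q\subset S\subset T}\gamma(S)<|z|,
\]
then $\delta(z,T)\le\delta(z,Q)+\eta|z|$ and $\osc(T)\ge\kappa\eta|z|/8$.
\end{lemma}

\begin{proof}
We take for $\gamma$ a large multiple of $\gamma^0(S)=N\gamma_N(S)+\rho_\tau(\hat S)$. By homogeneity we may assume $|z|=1$.

\step{Step 1.}
For $\tau$ small and $N$ large, depending on $\eta$, the following holds. Suppose that $p\in S$, $\gamma^0(S)<e\le1/N$, $\delta(0,S)\le3$ and $\osc(S)\ge\kappa\eta/8$. Then there are complementary half-spaces $H^\pm$ whose common boundary meets $\overline{3S}$, and phases $R^\pm$, each a rigid motion or $\infty$, such that:
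\begin{enumerate}
\item[(a)] outside a set of measure $\kappa|S|$ we have $|u-R^\pm|\le e$ on $H^\pm\cap5S$, to be read as $|u|\ge10$ if $R^\pm=\infty$;
\item[(b)] $|R^\pm-R^\pm(p)|\le\frac\eta{100}(1+|R^\pm(p)|)$ on $5S$ if $R^\pm$ is rigid;
\item[(c)] the gap $A=\min\{1,|R^+(p)-R^-(p)|\}$ is at least $\frac13\min\{1,\osc(S)\}$, where $A=1$ if a phase is $\infty$.
\end{enumerate}

Suppose not, and apply Lemma~\ref{lem:phases} to counterexamples $u_k,e_k$ with $N=k$ and $\ell(S)=1$. Since $\rho_\tau(\hat S)\to0$, each rigid limit phase $R$ whose closed half-space meets $\overline{3S}$ satisfies $|\nabla R|\le\tau|R(x_{\hat S})|$. Since $\delta(0,S)\le3$, one such phase has modulus at most $4$ on $5S$.

If this phase filled a neighborhood of $\overline{3S}$, the $L^1$-convergence would give $\osc(S)\le C\tau$, which is excluded for small $\tau$. So there are two distinct phases $R^\pm$, and their interface meets $\overline{3S}$. If $A<1$, the $L^1$-convergence gives $\osc(S)\le2A+C\tau$ in the limit. Hence (b) and (c) hold with room to spare.

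It remains to obtain the precision $e_k$ in (a). Suppose that $R^+$ is rigid. Almost every pair $x,y\in H^+$ can be ordered so that the ray from $x$ pointing away from $y$ enters $H^-$. On almost every line the slices of $R^+$ and $R^-$ differ. So, in measure, the oscillation of the slice of $u_k$ along this ray is bounded away from zero, while $\beta^k(x,\xi)\to0$. Thus, outside a set of pairs of vanishing measure, $\beta^k(x,\xi)$ equals the oscillation along the other ray, and
\[
 |(u_k(x)-u_k(y))\cdot\xi|\le\beta^k(x,\xi),\qquad\xi=\frac{y-x}{|y-x|}.
\]
Since $\gamma_k(S)\le e_k/k$, Lemma~\ref{lem:inmeasure} applies to $u_k/e_k$. It gives rigid motions $R_k^+$ with $(u_k-R_k^+)/e_k\to0$ locally in measure on $H^+$, and necessarily $R_k^+\to R^+$. The same argument applies to $R^-$ if it is rigid. So $u_k$ is not a counterexample for large $k$.

\step{Step 2.}
Fix $p\in Q$. Choose numbers $e_S>\gamma^0(S)$, for $Q\subset S\subset T$, whose sum is at most $\min\{1/N,\eta/C\}$ for a large $C=C(d)$. Step 1 applies to $Q$. The set defining $\delta(z,Q)$ is larger than the exceptional set in (a). So we can label the phases in such a way that $|R^+(p)-z|\le\delta(z,Q)+\eta/10$. Also $A\ge\eta/3$.

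We show by induction that at each $S$ in the chain,
\begin{equation}\label{eq:ind}
 |R^+(p)-z|\le\delta(z,Q)+\eta/5,\qquad A\ge\eta/4 .
\end{equation}
Suppose this holds at $S\ne T$. Take cubes $Y^\pm\subset H^\pm\cap5S$ of side $\ell(S)$. By (a) and (b), outside the exceptional set we have $|u-z|\le\delta(z,Q)+\eta$ on $Y^+$, and the values of $u$ on $Y^+$ and on $Y^-$ differ by at least $\eta/8$. Hence
\begin{equation}\label{eq:up}
 \delta(z,\hat S)\le\delta(z,Q)+\eta,\qquad\osc(\hat S)\ge\kappa\eta/8,
\end{equation}
and Step 1 applies to $\hat S$.

Each $Y^\pm$ has a subset of measure $|S|/3$ that avoids both exceptional sets and lies in one of the new half-spaces. If the old and the new phase on this subset are rigid, their values at $p$ differ by at most $C(e_S+e_{\hat S})$. This is always the case for $Y^+$. Otherwise $|u|\ge10$ on the subset, and the new phase is $\infty$ or has modulus at least $9$ at $p$.

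So $Y^+$ and $Y^-$ are matched with different new phases. Moreover $R^+(p)$ moves, and $A$ decreases, by at most $C(e_S+e_{\hat S})$. Summing these errors proves \eqref{eq:ind} at $\hat S$. The lemma follows from \eqref{eq:up}.
\end{proof}

\subsection{Flat cubes}
We call $Q$ \emph{$\eta$-flat} if $z_Q\ne0$ and $\osc(Q)\le\eta|z_Q|$. The next lemma controls the slow drift of $u$ along a chain of flat cubes.

\begin{lemma}\label{lem:drift}
For every sufficiently small $\eta>0$ there is a weight $\gamma$ such that, if $p\in T$ and all dyadic $Q$ with $p\in Q\subset T$ are $\eta$-flat, then
\[
 |u(p)-z_T|\le C(d)\,\eta|z_T|+\sum_{p\in Q\subset T}\gamma(Q).
\]
\end{lemma}

\begin{proof}
\step{Step 1: marked and admissible cubes.}
Since $u$ has compact support, all flat cubes have side at most some $\ell_0$, and we consider only cubes of such sides. Let $\Lambda=64/\kappa$, and let $\gamma'$ be the weight of Lemma~\ref{lem:wall} for the parameter $\Lambda\eta/2$. Put
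\[
 s(S)=\sum_{S'\supset S}\min\{1,4\gamma'(S')/|z_{S'}|\},
\]
a term being $1$ if $z_{S'}=0$. Call $S$ \emph{marked} if $(s(\hat S),s(S)]$ meets $\vartheta+\mathbb Z$. Averaging over $\vartheta\in[0,1)$, we can fix $\vartheta$ so that
\begin{equation}\label{eq:marks}
 \sum_{S\text{ marked}}|z_S|\,\ell(S)^{d-1}\le C_\eta\|\E u\|_{L^1}.
\end{equation}
Along a chain of consecutive unmarked cubes, $\sum4\gamma'(S)/|z_S|<1$.

Call $Q$ \emph{admissible} if it is $\eta$-flat, or if it has an $\eta$-flat ancestor $T$ with no marked cube $S$ satisfying $Q\subset S\subset T$. We claim that admissible cubes are $\Lambda\eta$-flat.

Otherwise let $Q$ be the largest cube in such a chain that is not $\Lambda\eta$-flat, and put $z=z_{\hat Q}$. Then $\delta(z,Q)\le C\eta|z|$, $|z|/2\le|z_Q|\le2|z|$ and $\osc(Q)\ge\Lambda\eta|z|/2$. Going upwards we show that $|z_S|\le2|z|$. If this holds below $S$, then $|z_S|\le4|z|$ because $S$ is $\Lambda\eta$-flat. So Lemma~\ref{lem:wall} applies from $Q$ to $S$ and gives $\delta(z,S)\le C\eta|z|$. By flatness again, $|z_S|\le2|z|$. At $S=T$ the lemma gives $\osc(T)\ge4\eta|z|>\eta|z_T|$, a contradiction.

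\step{Step 2: a stopping family.}
Let $R_Q$ be a rigid motion minimizing $\alpha(Q)=\fint_Q|u-R_Q|$, and put $a(Q)=\alpha(Q)\ell(Q)^{d-1}$. We use dimensional constants $n_0\in2^{\mathbb N}$, $\kappa_1$ and $K$, to be chosen in this order; $\eta$ is small in terms of all of them. An admissible cube $P$ is of
\begin{itemize}
\item \emph{type 1} if it contains a marked cube of side at least $\ell(P)/n_0$;
\item \emph{type 2} if it is not of type 1 and, for some rigid $R$, $|u-R|\le\kappa_1\alpha(P)$ on $P$ outside a set of measure $\kappa_1|P|$;
\item \emph{type 3} otherwise.
\end{itemize}
For types 1 and 2, the \emph{successors} of $P$ are its dyadic subcubes of side $\ell(P)/n_0$. For type 3, they are the maximal dyadic cubes $Q\subsetneq P$ such that
\[
 Q\text{ is marked},\quad\text{or}\quad\alpha(Q)>K\alpha(P),\quad\text{or}\quad|R_Q(x_Q)-R_P(x_Q)|>K^2\alpha(P).
\]

In all cases, every dyadic $Q\subset P$ that is not strictly contained in a successor satisfies
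\begin{equation}\label{eq:near}
 \fint_Q|u-R_P|\le C\alpha(P).
\end{equation}
This is clear for types 1 and 2. For type 3 we have $\alpha(Q)\le2^dK\alpha(P)$ and $|R_Q-R_{\hat Q}|\le CK\alpha(P)$ on $Q$. Summing a geometric series gives
\begin{equation}\label{eq:grad}
 |\nabla R_Q-\nabla R_P|\,\ell(Q)\le CK\alpha(P),
\end{equation}
with $C$ independent of $K$, and \eqref{eq:near} follows.

By Step 1, $\alpha(P)\le C\eta|z_P|$ and $|R_P-z_P|\le C\eta|z_P|$ on $P$. Together with \eqref{eq:near} this shows that
\begin{equation}\label{eq:same}
 \tfrac12|z_P|\le|z_Q|\le2|z_P|
\end{equation}
for each such $Q$ that is admissible or has an admissible parent.

Let $\mathcal S_0$ consist of the maximal admissible cubes. Let $\mathcal S_{k+1}$ consist of the maximal admissible cubes contained in the successors of the cubes of $\mathcal S_k$. Put $\mathcal S=\bigcup_k\mathcal S_k$. We shall prove that
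\begin{equation}\label{eq:pack}
 \sum_{P\in\mathcal S}a(P)\le C_\eta\|\E u\|_{L^1}.
\end{equation}

\step{Step 3: two summable quantities.}
Let $y_Q^\pm$ be the endpoints of the chord $L\cap Q$, and let $I_Q$ be the interval with endpoints $u_L(y_Q^\pm)$. Define
\[
 V(U)=\int\!\!\int_{L\cap U}|u_L'|\,dt\,dL,\qquad b(Q)=\int|I_Q|\,dL,
\]
\[
 e(Q)=\frac1{\ell(Q)}\int\!\!\int_{L\cap Q}\dist(u_L,I_Q)\,dt\,dL .
\]
None of these changes if a rigid motion is subtracted from $u$.

First, $\sum_Qe(Q)\le C\|\E u\|_{L^1}$, the sum being over all dyadic cubes. Indeed, $\dist(u_L(t),I_Q)$ is at most the measure of the set of levels $s$ for which $t$ lies in a component $J\subset L\cap Q$ of $\{u_L\ne s\}$. Each bounded component satisfies $\sum_{Q\supset J}|J|/\ell(Q)\le C$. The number of bounded components, integrated over $s$, is at most $\int|u_L'|$.

Second, put $\Phi(Q)=2V(Q)-b(Q)\ge0$. For disjoint dyadic cubes $Q_i\subset P$, the triangle inequality on each line gives
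\[
 \Phi(P)-\sum\Phi(Q_i)=2V(P\setminus\textstyle\bigcup Q_i)+\sum b(Q_i)-b(P)\ge V(P\setminus\bigcup Q_i).
\]
Let $G(P)$ be the left-hand side for the successors of $P$. Telescoping, $\sum_{P\in\mathcal S}G(P)\le2V(\R^d)\le C\|\E u\|_{L^1}$.

We claim that each $P\in\mathcal S$ satisfies
\begin{equation}\label{eq:key}
 a(P)\le\frac12\sum_{Q\text{ admissible}}a(Q)+C\Bigl(G(P)+\sum_Qe(Q)+\sum_S|z_S|\ell(S)^{d-1}\Bigr).
\end{equation}
Here $Q$ runs through the successors of $P$, and $S$ through the marked subcubes of $P$ that are not strictly contained in a successor. Each marked cube occurs for at most two cubes $P$. Also $\sum_{P\in\mathcal S_k}a(P)\le C\|\E u\|_{L^1}$ for each $k$, by \eqref{eq:poinc}. So \eqref{eq:pack} follows by summing \eqref{eq:key} over finitely many generations, using \eqref{eq:marks}, and absorbing.

For type 1, \eqref{eq:key} follows from \eqref{eq:same}, applied to a largest marked subcube. For type 2, all successors are admissible. If $\kappa_1\le n_0^{-d}/2$, then $|u-R|\le\kappa_1\alpha(P)$ on half of each successor $Q$. Hence $\fint_Q|u-R|\le C(\alpha(Q)+\kappa_1\alpha(P))$. Averaging over $Q$ gives $a(P)\le Cn_0^{-1}\sum a(Q)+C\kappa_1a(P)$ with $C=C(d)$. This fixes $n_0$ and $\kappa_1$.

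\step{Step 4: proof of \eqref{eq:key} for type 3.}
Normalize $\ell(P)=\alpha(P)=1$ and put $v=u-R_P$. Constants $c,C$ in this step are independent of $K$ and of the number $M$ below. Unmarked successors are admissible. We call them \emph{rough} if $\alpha(Q)>K$, and \emph{shifted} otherwise. In both cases $\fint_Q|v|\ge K$, so their total volume is at most $1/K$. Marked successors satisfy $|z_Q|\ge1$ by \eqref{eq:same}. We may therefore assume that their total volume is also at most $1/K$, since otherwise \eqref{eq:key} is immediate.

For $M\le K$, let $Y$ be the set of points of $P$ outside the successors at which $|v|\le M$. Then $|P\setminus Y|\le3/M$. By Lemma~\ref{lem:inmeasure} there is $\kappa_2>0$, depending only on $\kappa_1$ and $d$, such that the pairs $x,y\in P$ with
\[
 |(v(x)-v(y))\cdot(x-y)|>\kappa_2|x-y|
\]
have measure at least $\kappa_2$. Fix a concentric cube $P'\Subset P$ so large, and then take $M$ so large, that half of this measure remains when $x,y\in Y\cap P'$. The lines through these pairs have measure at least $c\kappa_2$. Let $T_M$ be the truncation to $[-M,M]$. Following $T_Mv_L$ from $x$ to $y$, we get
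\begin{equation}\label{eq:flux}
 c\kappa_2^2\le G(P)+\sum_{Q\cap P'\ne\emptyset}\Theta(Q),\qquad\Theta(Q)=\int|T_Mv_L(y_Q^+)-T_Mv_L(y_Q^-)|\,dL .
\end{equation}
Always $\Theta(Q)\le CM\ell(Q)^{d-1}$. This suffices for marked cubes, and it gives $\Theta(Q)\le CMa(Q)/K$ for rough ones.

Let $Q$ be shifted and put $\bar R=R_Q-R_P$. By \eqref{eq:grad}, $|\bar R|\ge K^2/2$ on $\overline Q$ if $K$ is large. For $z,z'\in\R^d$ we have
\[
 \int_{\mathbb S^{d-1}}|T_M(z\cdot\xi)-T_M(z'\cdot\xi)|\,d\xi\le CM\frac{|z-z'|}{|z|}.
\]
This is trivial if $|z-z'|\ge|z|/2$, and otherwise follows by differentiating along the segment from $z$ to $z'$. The slice $\bar R_L$ is constant. Comparing both ends of each chord with it, we obtain
\begin{equation}\label{eq:shift}
 \Theta(Q)\le\frac{CM}{K^2}\int_{\partial Q}|u-R_Q|\,d\Hc^{d-1}.
\end{equation}

We bound the sum of these boundary integrals by the failure of the slices to be monotone. Define $\tilde v_L$ on $L\cap P$ by replacing $v_L$ with its affine interpolant on each chord of a successor, with one exception. If $Q$ is shifted and $L$ meets $B(x_Q,\ell(Q)/4)$, we interpolate piecewise affinely through the value $\bar R_L$ at the midpoint of the chord. This increases the variation by twice the distance from $\bar R_L$ to the interval spanned by $v_L(y_Q^\pm)$. Such a chord has length at least $\ell(Q)/2$. Averaging over it shows that the increase, integrated over $L$, is at most $C(e(Q)+a(Q))$. Hence the excess $X(L)=\Var(\tilde v_L)-|I_P|\ge0$ satisfies
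\begin{equation}\label{eq:excess}
 \int X\,dL\le G(P)+C\sum_{Q\text{ shifted}}(e(Q)+a(Q)).
\end{equation}
Between any two points of $L\cap Y$, the variation of $\tilde v_L-T_M\tilde v_L$ is at most $X(L)$, because $T_M\tilde v_L$ already accounts for the net change between these points.

Let $Q$ be shifted and meet $P'$, and let $y\in\partial Q$. The directions $\xi$ from $y$ into $B(x_Q,\ell(Q)/4)$ have measure at least $c_0(d)$ and are uniformly transversal to $\partial Q$. For large $K$, the cube $Q$ is much smaller than $\dist(P',\partial P)$. So for $M$ large in terms of $P'$, all directions outside a set of measure $c_0/4$ contain points of $Y$ on both sides of $Q$. Discarding two more sets of measure $c_0/4$, we also have
\[
 |\bar R(y)\cdot\xi|\ge cK^2\ge4M,\qquad|(u-R_Q)(y)\cdot\xi|\ge c|(u-R_Q)(y)| .
\]
For the remaining directions, at least half of the variation of $\tilde v_L$ between $y$ and the midpoint of the chord takes place outside $[-M,M]$. Integrating over $y$ and $\xi$ and summing,
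\[
 \sum_{Q\text{ shifted},\ Q\cap P'\ne\emptyset}\ \int_{\partial Q}|u-R_Q|\,d\Hc^{d-1}\le C\int X\,dL .
\]
Combine this with \eqref{eq:flux}, \eqref{eq:shift} and \eqref{eq:excess}. The terms $a(Q)$ occur with coefficient at most $CM/(K\kappa_2^2)$. Fixing $M$ and then taking $K$ large gives \eqref{eq:key}.

\step{Step 5: conclusion.}
Put $\gamma(P)=C\alpha(P)$ for $P\in\mathcal S$, and $\gamma=0$ otherwise. This is a weight by \eqref{eq:pack}. Let $P_0$ be the smallest cube of $\mathcal S$ containing $T$. As $T$ is admissible, it is not contained in a successor of $P_0$.

Let $P_{k+1}$ be the successor of $P_k$ containing $p$, as long as there is one. These cubes lie in $T$, so they are flat and belong to $\mathcal S$. By \eqref{eq:near} and the continuity of $u$,
\[
 |u(p)-R_{P_0}(p)|\le C\sum_{k\ge0}\alpha(P_k).
\]
Finally, \eqref{eq:near} and \eqref{eq:same} give $\alpha(P_0)+|R_{P_0}(p)-z_T|\le C\eta|z_T|$.
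\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:popular}]
Let $\eta$ be small. Let $\gamma$ be the sum of $\eta^{-1}$ times the weight of Lemma~\ref{lem:drift} and the weight of Lemma~\ref{lem:wall} for $\eta/2$. The hypothesis implies $z=u(p)\ne0$, so all small cubes containing $p$ are $\eta$-flat.

Let $Q\subset T$ be the largest cube containing $p$ such that $Q$ and all smaller dyadic cubes containing $p$ are $\eta$-flat. Lemma~\ref{lem:drift} gives $\fint_{3Q}|u-z|\le C\eta|z|$. If $Q=T$, we are done. Otherwise $\delta(z,\hat Q)\le C\eta|z|$. Moreover $\osc(\hat Q)\ge\eta|z|/2$, since $\hat Q$ is not flat and $|z_{\hat Q}-z_Q|\le2^d\osc(\hat Q)$. Lemma~\ref{lem:wall} yields $\delta(z,T)\le C\eta|z|$.
\end{proof}

\subsection{Approximation and truncation}

\begin{proof}[Proof of Theorem~\ref{thm:korn}]
By strict approximation and compactness in BV, it suffices to treat $u\in C_c^\infty$. Take $\gamma$ from Proposition~\ref{prop:popular}, with $\eps$ small, and put
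\[
 \varrho=\sum_Q\frac{\gamma(Q)}{\ell(Q)}1_{\overline{3Q}},\qquad\text{so that}\quad\|\varrho\|_{L^1}\le C_\eps\|\E u\|_{L^1}.
\]
Let $\Gamma$ be a polygonal curve starting at $x$, with $\int_\Gamma\varrho<|u(x)|/2$. We claim that $|u-u(x)|\le C(d)\eps|u(x)|$ on $\Gamma$. Stopping the curve if necessary, we may assume that $|u-u(x)|\le|u(x)|/2$ on $\Gamma$.

Let $D>0$ be the diameter of $\Gamma$ in the maximum norm. For $p\in\Gamma$, let $T_p\ni p$ be the dyadic cube with side in $(D/4,D/2]$. If $p\in Q\subset T_p$, then $\Gamma$ has length at least $\ell(Q)$ in $\overline{3Q}$. So the proposition gives $\delta(u(p),T_p)\le\frac32\eps|u(x)|$. Values $u(p)$ that are more than $3\eps|u(x)|$ apart thus give disjoint sets of measure at least $cD^d$ in a cube of side $3D$. There can be only $C(d)$ such values, and the claim follows because $u(\Gamma)$ is connected.

Apply the claim from the endpoint at which $|u|$ is larger. After renaming $\eps$ and multiplying $\varrho$ by a constant, we obtain for all polygonal curves $\Gamma$ from $x$ to $y$ that
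\[
 |u(x)-u(y)|\le\eps|u(y)|+\int_\Gamma\varrho .
\]
Averaging over translations, the same holds with the mollifications $u^s$, $|u|^s$ and $\varrho^s$. Define
\[
 w_i^s(x)=\inf_{y,\Gamma}\Bigl\{u_i^s(y)+\eps|u|^s(y)+\int_\Gamma\varrho^s\Bigr\}.
\]
Then $u_i^s\le w_i^s\le u_i^s+\eps|u|^s$, and $w_i^s$ is Lipschitz with $|\nabla w_i^s|\le\varrho^s$. By the Dunford--Pettis theorem, a subsequence converges weakly in $W^{1,1}_{\rm loc}$ as $s\to0$. The limit satisfies $|w-u|\le\sqrt d\,\eps|u|$ and $|\nabla w_i|\le\varrho$.
\end{proof}

\begin{corollary}[Truncation]\label{cor:trunc}
Let $\psi\in C_c^\infty(\R^d;\R^d)$, $\delta>0$ and $K\ge8$. There is $\theta\in W^{1,1}_{\rm loc}(\R^d;[0,1])$ with $\theta=1$ where $|\psi|\le\delta$, with $\theta=0$ where $|\psi|\ge K\delta$, and with
\[
 \int|\psi||\nabla\theta|\,dx\le\frac{C(d)}{\log K}\|\E\psi\|_{L^1}.
\]
\end{corollary}

\begin{proof}
Take $w$ from Theorem~\ref{thm:korn} for $\psi$ and $\eps=1/2$. Put $\theta=\vartheta(|w|)$, where $\vartheta$ decreases from $1$ to $0$ on $[2\delta,K\delta/2]$ and is affine in the logarithm of its argument there.
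\end{proof}

Thus $\nabla(\theta\psi)-\theta\nabla\psi$ is small in $L^1$ as a full matrix. This is what allows us to keep track of the rotation.

\section{Local characterization}\label{sc:local}

In this section, to \emph{approximate} a functional means to match it to any accuracy on any given finite set of integrands.

\subsection{Measures on the graph}

\begin{proposition}\label{prop:reg}
Let $F_0\in\M$, let $\nu^0$ be a probability measure on $\M$ with $\pr{|\Fs|,\nu^0}<\infty$, and let $\sigma$ be a finite positive measure on $\Sigma$. Assume that $\pr{\Fs,\nu^0}+\pr{\Fs,\sigma}=F_0^{\mathrm s}$ and that
\[
 h(F_0)\le\pr{h,\nu^0}+\pr{h^\#,\sigma}
\]
for all quasiconvex $h$ with $0\le h\le C(1+|\Fs|)$. Then, on integrands $f\in\Eb_0$ that do not depend on $z$, the functional $f\mapsto\pr{f,\nu^0}+\pr{f^\infty,\sigma}$ can be approximated by $f\mapsto\fint_Bf(F_0+\nabla\phi)\,dx$, with $\phi\in C_c^\infty(B;\R^d)$ and $\|\phi\|_\infty$ arbitrarily small.
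\end{proposition}

\begin{proof}
Packing $B$ with small rescaled copies of test functions shows that the weak* closure of these functionals is convex and that $\|\phi\|_\infty$ can be made small. By the Hahn--Banach theorem it suffices to prove that $Qf(F_0)\le\pr{f,\nu^0}+\pr{f^\infty,\sigma}$ whenever $Qf$ is finite.

Theorem~\ref{thm:KK} gives a linear function $\ell\le(Qf)^r\le f^\infty$, which depends only on $\Fs$. By \eqref{eq:rec}, the function $f_\eps=f+\eps|\Fs|-\ell+C_\eps$ is nonnegative. So $h=\max\{Qf-\ell+C_\eps,0\}$ is quasiconvex with $0\le h\le f_\eps$. Apply the hypothesis to $h$. The terms with $\ell$ and $C_\eps$ cancel, and we let $\eps\to0$.
\end{proof}

\begin{corollary}\label{cor:sing}
Let $\sigma$ be a finite positive measure on $\Sigma$ with $\pr{\Fs,\sigma}=a\odot b$, and let $F_0$ be any matrix with $F_0^{\mathrm s}=a\odot b$. Then $\sigma$ can be approximated on $C(\Sigma)$ by $g\mapsto\fint_Bg(F_0+\nabla\phi)\,dx$, with $\phi$ as above.
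\end{corollary}

\begin{proof}
Write $F_0=W+a\otimes b$ with $W$ skew. For $h$ as in the proposition, take $\ell\le h^r$ touching at $a\otimes b$. Then $\ell\le h^\#$ at the points $(F/|F|,\Fs/|\Fs|)$, and hence on all of $\Sigma$ by density and upper semicontinuity. So
\[
 h(F_0)\le h(W)+\ell(a\otimes b)=h(W)+\pr{\ell,\sigma}\le h(W)+\pr{h^\#,\sigma}.
\]
Apply the proposition with $\nu^0=\delta_W$, and note that $g(W)=0$.
\end{proof}

\subsection{Loops and jump profiles}
A finite positive measure $\sigma$ on $Z\times\Sigma$ is called a \emph{loop} if $\pr{g,\sigma}\ge0$ for all $g\in\Hb^+$. Testing with $\pm A:F$ for symmetric $A$ shows that loops have barycenter zero.

\begin{lemma}\label{lem:loop}
\begin{enumerate}
\item[(a)] If $g\in\Hb^+$ and $\psi\in W^{1,1}_{\rm loc}(\R^d;\R^d)$ is constant outside a compact set, then $\int g(\psi,\nabla\psi)\,dx\ge0$.
\item[(b)] Let $\sigma$ be a loop, $U$ a ball and $v\in W^{1,1}(U;\R^d)$. Then $f\mapsto\int_Uf(v,\nabla v)\,dx+\pr{f^\infty,\sigma}$ can be approximated on $\Eb_0$ by $f\mapsto\int_Uf(v',\nabla v')\,dx$, with $v'\in v+W_0^{1,1}(U;\R^d)$.
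\item[(c)] If $z\in\R^d$ and $\sigma$ is a finite positive measure on $\Sigma$ with barycenter zero, then $\delta_z\otimes\sigma$ is a loop.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be smooth and equal to $z_0$ outside a compact set. One can place $k^{d-1}$ disjoint copies of $\psi(k\,\cdot)$ in a ball of radius $O(k^{-1/d})$, and together they give the same integral $\int g(\psi,\nabla\psi)$ for every $g\in\Hb$. Center this ball at a Lebesgue point of $v$ and $\nabla v$. Since $d\ge2$, a cut-off makes $v$ equal to $z_0$ on the ball while changing it by $o(1)$ in $W^{1,1}$. Inserting the copies and using \eqref{eq:rec}, we obtain $v_k$ with
\[
 \int_Uf(v_k,\nabla v_k)\to\int_Uf(v,\nabla v)+\int_{\R^d}f^\infty(\psi,\nabla\psi).
\]
Taking $v=0$ gives (a), by density.

The functionals $g\mapsto\int g(\psi,\nabla\psi)$ with $\psi\in C_c^\infty$ form a convex cone, by dilation and disjoint translation. Its dual cone is $\Hb^+$. So loops lie in its weak* closure, and (b) follows. For (c), apply (a) to $z+\phi$, with $\phi$ from Corollary~\ref{cor:sing} for $F_0=0$.
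\end{proof}

\begin{lemma}\label{lem:jump}
\begin{enumerate}
\item[(a)] If $g\in\Hb$ is Lipschitz and $\psi\in W^{1,1}(B;\R^d)$, then
\[
 \int_Bg(\psi,\nabla\psi)\,dx\ge\omega_{d-1}K_g(a,b,n)-C_g\int_{\partial B}|\psi-u_{a,b,n}|\,d\Hc^{d-1}.
\]
For $g\in\Hb^+$ one has $K_g(a,a,n)=0$.
\item[(b)] Let $\sigma$ be a finite positive measure on $Z\times\Sigma$ with $\pr{g,\sigma}\ge K_g(a,b,n)$ for all $g\in\Hb^+$. Then $\sigma$ can be approximated on $\Hb$ by $g\mapsto\omega_{d-1}^{-1}\int_Bg(\psi,\nabla\psi)\,dx$, with $\psi=u_{a,b,n}$ on $\partial B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Gagliardo's trace theorem, $u_{a,b,n}-\psi$ is the trace of functions $\phi_k\to0$ in $L^1(B)$ with $\|\nabla\phi_k\|_{L^1}\le C\|u_{a,b,n}-\psi\|_{L^1(\partial B)}$. Use $\psi+\phi_k$ as competitors. The last assertion follows from Lemma~\ref{lem:loop}(a).

(b) The weak* closure of these functionals is convex. Indeed, given two profiles, cover most of the equatorial disc by small disjoint balls centered on it. Insert rescaled copies of the two profiles in the desired proportion, use $u_{a,b,n}$ elsewhere, and smooth the small remaining jump while keeping the trace. By the Hahn--Banach theorem it suffices to show that $\pr{g,\sigma}\ge K_g(a,b,n)$ for all $g\in\Hb$. If $g\notin\Hb^+$, then $K_g=-\infty$ by Lemma~\ref{lem:loop}(b), and there is nothing to prove.
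\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sc:proof}

\begin{proof}[Proof of necessity]
Let the smooth maps $u_j$ generate $\nu$. Testing with integrands linear in $\Fs$ gives $u\in\BD(\Omega)$ and $[\nu]=Eu$. It suffices to consider Lipschitz $g\in\Hb^+$, since any $g\in\Hb^+$ is a uniform limit from above of such functions. We use only radii with $m(\partial B_r)=0$. We write $o(1)$ for quantities that vanish as first $j\to\infty$ and then $r\to0$.

\step{Step 1: truncation at Lebesgue points.}
Let $x$ be a regular, Cantor or free point that is a Lebesgue point of $u$, and put $z_0=\tilde u(x)$. Fix $t\in(0,1)$. Since $m\ge\Lc^d$, there are radii $r\to0$ with $m(B_{tr})\ge t^{d+1}m(B_r)$.

If $x$ is regular, let $A_r$ be the affine map in \eqref{eq:diff}. Otherwise let it be a best rigid approximation of $u$ in $L^1(B_r)$. In both cases $\sup_{B_r}|A_r-z_0|\to0$. Let $\zeta\in C_c^\infty(B_r;[0,1])$ equal $1$ on $B_{tr}$, with $|\nabla\zeta|\le C_t/r$. Put $\psi=\zeta(u_j-A_r)$. By \eqref{eq:poinc} and \eqref{eq:diff}, for large $j$,
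\[
 \|\E\psi\|_{L^1}+\|u_j-A_r\|_{L^{d/(d-1)}(B_r)}\le C_t\,m(B_r).
\]
Take $\theta$ from Corollary~\ref{cor:trunc}, so that
\begin{equation}\label{eq:e1}
 \|\psi\otimes\nabla\theta\|_{L^1}\le C_t\,m(B_r)/\log K .
\end{equation}
The set $\{\theta<1\}$ has measure $o(1)r^d$. By H\"older's inequality,
\begin{equation}\label{eq:e2}
 \|(1-\theta)(u_j-A_r)\otimes\nabla\zeta\|_{L^1}=o(1)\,m(B_r).
\end{equation}
For small $r$ we have, on $B_{tr}$, that $\theta=1$ where $|u_j-z_0|\le\delta/2$ and $\theta=0$ where $|u_j-z_0|\ge2K\delta$. Let $D$ be the rest of $B_r$. By \eqref{eq:loc},
\begin{equation}\label{eq:e3}
 \int_D(1+|\E u_j|)\le\Bigl(1-t^{d+1}+\mu_x\{\delta/2\le|z-z_0|\le2K\delta\}+o(1)\Bigr)m(B_r).
\end{equation}
After division by $m(B_r)$, the errors \eqref{eq:e1}--\eqref{eq:e3} vanish if we let, in this order, $j\to\infty$, $r\to0$, $\delta\to0$, $K\to\infty$ and $t\to1$.

\step{Step 2: condition \textup{(i)}.}
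Let $x$ be regular and put $F_0=\nabla u(x)$. By quasiconvexity,
\[
 |B_r|\,h(F_0)\le\int_{B_r}h(F_0+\nabla(\theta\psi))\,dy .
\]
Since $h$ is Lipschitz, \eqref{eq:diff} and \eqref{eq:e1} allow us to replace its argument by $F_0+\theta\zeta(\nabla u_j-F_0)$. On $B_r\setminus D$ this equals $\nabla u_j$ where $|u_j-z_0|\le\delta/2$. It equals $F_0$ on the remaining part, which has measure $o(1)r^d$. On $D$ we use the growth of $h$ and \eqref{eq:e3}.

The function $1_{\{|z-z_0|\le\delta/2\}}h/(1+|\Fs|)$ has an upper semicontinuous extension to $Z\times\overline\M$, given by $1_{\{|z-z_0|\le\delta/2\}}h^\#$ on $Z\times\Sigma$. So \eqref{eq:loc} bounds its integral from above. Taking the limits in the stated order gives (i).

\step{Step 3: condition \textup{(ii)} at Lebesgue points.}
Put $\Psi=z_0+(1-\theta)\psi$. By Lemma~\ref{lem:loop}(a), $\int g(\Psi,\nabla\Psi)\ge0$. By \eqref{eq:e1} and \eqref{eq:e2} we may replace $\nabla\Psi$ by $(1-\theta)\zeta(\nabla u_j-\nabla A_r)$.

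The term $\nabla A_r$ can be dropped as well. At a regular point it contributes $o(1)r^d$. At the other points $W=\nabla A_r$ is skew, and
\begin{equation}\label{eq:skew}
 |g(z,F-W)-g(z,F)|\le C\min\{|W|,|\Fs|\}.
\end{equation}
For fixed $r$ the right-hand side is a bounded integrand. Its limit as $j\to\infty$ therefore involves only $\nu_y$, and it is $o(m(B_r))$ by \eqref{eq:sing}.

Where $\theta=0$ in $B_{tr}$, we have $\Psi-u_j=z_0-A_r\to0$ uniformly. Let $\chi\in C(Z;[0,1])$ vanish for $|z-z_0|\le\delta/2$ and equal $1$ for $|z-z_0|\ge2K\delta$. We have shown that $\mu_x(\chi g)\ge0$ up to the errors of Step 1. As $\delta\to0$, $\mu_x(\chi g)$ tends to $\pr{g,\nu_x^\off}\frac{d\lambda}{dm}(x)$. This proves (ii) at these points.

\step{Step 4: condition \textup{(ii)} at the other free points.}
Call $r$ \emph{good} if the restriction of $u$ to $\partial B_r$ is its trace and $\liminf_j\|u_j-u\|_{L^1(\partial B_r)}=0$. Almost every $r$ is good. Let $R_r$ be a best rigid approximation of $u$ on $B_r$, with gradient $W_r$. Put $\vartheta(r)=r^{1-d}m(B_r)$ and $e(r)=r^{1-d}|Eu|(B_r)$, so that $e(r)=o(\vartheta(r))$. Comparing consecutive dyadic radii below a fixed $r_0$ gives
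\[
 r|W_r|\le Cr+C\sum_{k\ge1,\ 2^kr\le r_0}2^{-k}e(2^kr).
\]

If $\vartheta$ is bounded, then $r|W_r|\to0$. Apply Lemma~\ref{lem:jump}(a), rescaled, to $u_j-W_r(\cdot-x)$, with $a=b=R_r(x)$. By \eqref{eq:poinc} the boundary term is $o(1)m(B_r)$ along a subsequence in $j$. By \eqref{eq:skew}, \eqref{eq:sing} and the uniform continuity of $g$, subtracting the rotation changes the integral by $o(1)m(B_r)$.

If $\vartheta$ is unbounded, choose good radii $r\to0$ with $\vartheta(r)\ge\frac14\sup_{[r,r_0]}\vartheta$. Then $r|W_r|=o(\vartheta(r))$, and we apply the same lemma to $u_j$ itself, again with $a=b=R_r(x)$.

In both cases $\int_{B_r}g(u_j,\nabla u_j)\ge-o(1)m(B_r)$, and so $\pr{g,\nu_x^\infty}\ge0$.

\step{Step 5: condition \textup{(iii)}.}
At a jump point, Fubini's theorem gives good radii $r\to0$ along which $u(x+r\,\cdot)\to u_{u^-,u^+,n_u}$ in $L^1(\partial B)$. Apply Lemma~\ref{lem:jump}(a) to $u_j(x+r\,\cdot)$ and use \eqref{eq:loc}.
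\end{proof}

\begin{proof}[Proof of sufficiency]
Fix $\eps>0$ and a finite set $\mathcal F\subset\Eb_0$ of Lipschitz integrands containing $1$ and $|\Fs|$. We claim that for $m$-almost every $x$ there are arbitrarily small radii $r$, with $m(\partial B_r)=0$, and maps $v\in W^{1,1}(B_r;\R^d)$ such that, for all $f\in\mathcal F$,
\begin{equation}\label{eq:local}
 \int_{\partial B_r}|v-u|\,d\Hc^{d-1}+\Bigl|\int_{B_r}f(v,\nabla v)\,dy-\ppr{1_{B_r}f,\nu}\Bigr|\le\eps\,m(B_r).
\end{equation}
By \eqref{eq:loc} we may replace $\ppr{1_{B_r}f,\nu}$ with $\mu_x(f)m(B_r)$. By \eqref{eq:rec} and \eqref{eq:sing}, at non-regular points we may also replace $f$ with $g=f^\infty$. By (ii), $\nu_x^\off$ is a loop at $\lambda$-almost every non-jump point. Lemma~\ref{lem:loop}(b) lets us add any multiple of it at the end of the construction. At these points it thus suffices to produce the part of $\mu_x$ on the graph, which carries the whole barycenter.

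\step{Step 1: regular points.}
By (i), Proposition~\ref{prop:reg} applies with $F_0=\nabla u(x)$, $\nu^0=\nu_x$ and $\sigma=\frac{d\lambda}{d\Lc^d}(x)\nu_x^\gr$, for the integrands $f(\tilde u(x),\cdot)$. With the resulting $\phi$, put
\[
 v(y)=\tilde u(x)+F_0(y-x)+r\phi((y-x)/r).
\]
By \eqref{eq:diff} and Fubini's theorem, the boundary term is $o(r^d)$ along suitable radii.

\step{Step 2: jump points.}
By (iii), Lemma~\ref{lem:jump}(b) gives a profile $\psi$ approximating $\frac{d\lambda}{d\Hc^{d-1}\llcorner J_u}(x)\nu_x^\infty$. Put $v(y)=\psi((y-x)/r)$. The boundary term is $o(r^{d-1})$ along suitable radii.

\step{Step 3: free and Cantor points.}
Let $v_0$ and $t$ be the mollifications of $u$ and of $|Eu|$ at a scale $s$. As $s\to0$, we have $v_0\to u$ in $L^1(\partial B_r)$, by strict convergence.

At a free point, $\int_{B_r}|\E v_0|\to|Eu|(B_r)=o(m(B_r))$. The barycenter of $\nu_x^\infty$ vanishes, so $\nu_x^\infty$ is a loop by (ii) and Lemma~\ref{lem:loop}(c). We add $m(B_r)\nu_x^\infty$ to $v_0$.

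At a Cantor point put $z_0=\tilde u(x)$ and $P=\frac{dEu}{d|Eu|}(x)=a\odot b$. The measure $\sigma=\nu_x^\gr/\frac{d|Eu|}{dm}(x)$ has barycenter $P$. At a Lebesgue point $y$ of $u$ we have $\sup_{B(y,s)}|v_0-\tilde u(y)|\to0$. Therefore
\begin{multline*}
 \limsup_{s\to0}\int_{B_r}\bigl(|\E v_0-tP|+t\min\{1,|v_0-z_0|\}\bigr)\,dy\\
 \le\int_{B_r}\Bigl(\Bigl|\frac{dEu}{d|Eu|}-P\Bigr|+\min\{1,|\tilde u-z_0|\}\Bigr)\,d|Eu|=o(m(B_r)),
\end{multline*}
where the minimum is read as $1$ at non-Lebesgue points.

Fix a small $s$. Fill almost all of $B_r$ with finitely many disjoint balls on which $v_0$, $\nabla v_0$ and $t$ are almost constant. On each ball, add to $v_0$ a rescaled perturbation of small amplitude from Corollary~\ref{cor:sing}, for the measure $t\sigma$ and the matrix $W+tP$. Here $t$ and the skew part $W$ of $\nabla v_0$ are evaluated at the center. Since $g$ is Lipschitz, the resulting map $v$ satisfies
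\[
 \int_{B_r}g(v,\nabla v)=|Eu|(B_r)\pr{g(z_0,\cdot),\sigma}+o(m(B_r))=\bigl(\pr{g(z_0,\cdot),\nu_x^\gr}+o(1)\bigr)m(B_r).
\]
This proves \eqref{eq:local} in all cases.

\step{Step 4: glueing.}
By the Vitali--Besicovitch theorem there are finitely many balls $B^i$ as in \eqref{eq:local}, with radii at most $\eps$ and disjoint closures in $\Omega$, that cover $\overline\Omega$ up to $m$-measure $\eps$. Here we use $\lambda(\partial\Omega)=0$. Let $w$ equal the corresponding map $v$ on each $B^i$, and $u$ elsewhere. Then $w\in\BD(\Omega)$ and
\[
 |Ew|(\Omega\setminus\textstyle\bigcup B^i)\le\eps(1+m(\Omega)).
\]
Moreover, \eqref{eq:poinc} and \eqref{eq:local} give $\|w-u\|_{L^1(B^i)}\le C\eps\,m(B^i)$.

Extend $w$ to $\BD(\R^d)$ with $|Ew|(\partial\Omega)=0$, and mollify. The mollifications converge in $W^{1,1}_{\rm loc}(B^i)$ for each $i$. Outside suitable compact subsets of the balls, their strain and the volume are $O(\eps)$. So for fixed $\varphi\in C(\overline\Omega)$ and $f\in\mathcal F$, a fine enough mollification $w'$ makes
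\[
 \int_\Omega\varphi\,f(w',\nabla w')\,dx-\ppr{\varphi f,\nu}
\]
as small as we wish when $\eps$ is small. The products $\varphi f$ with $f$ Lipschitz span a dense subspace of the separable space $\Eb$, and the strains remain bounded in $L^1$. A diagonal sequence therefore generates $\nu$.
\end{proof}

\section{Strain and rotation alone}

We now forget the displacement. That is, $\nu_x^\infty$ is a probability measure on $\Sigma$, and we test only with integrands that do not depend on $z$.

\begin{corollary}\label{cor:rot}
Such a Young measure, with $\lambda(\partial\Omega)=0$, is generated by the gradients of a sequence $u_j\to u$ if and only if $u\in\BD(\Omega)$, $[\nu]=Eu$, and at $\Lc^d$-almost every $x$
\[
 h(\nabla u(x))\le\pr{h,\nu_x}+\pr{h^\#,\nu_x^\infty}\frac{d\lambda}{d\Lc^d}(x)
\]
for all quasiconvex $h$ with $0\le h\le C(1+|\Fs|)$. In particular, the rotations accompanying singular concentrations can be prescribed arbitrarily.
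\end{corollary}

\begin{proof}
For necessity, pass to a subsequence generating a joint Young measure, and use (i) together with $h^\#\ge0$.

For sufficiency, replace $\nu_x^\infty$ by $\zeta_x\otimes\nu_x^\infty$. Here $\zeta_x=\delta_{\tilde u(x)}$ at Lebesgue points, $\zeta_x$ is uniform on the segment $[u^-(x),u^+(x)]$ for $x\in J_u$, and $\zeta_x=\delta_0$ elsewhere. Then (i) holds, and (ii) is empty at Lebesgue points. At $\lambda^\perp$-almost every other point the barycenter vanishes, so (ii) follows from Lemma~\ref{lem:loop}(c).

At a jump point, $\sigma=\frac{d\lambda}{d\Hc^{d-1}\llcorner J_u}(x)\nu_x^\infty$ has barycenter $(u^+-u^-)\odot n_u$. Interpolate linearly between $u^-$ and $u^+$ across a thin slab around the equator of $B$. In the slab, add perturbations of small amplitude from Corollary~\ref{cor:sing}. As the slab shrinks, Lemma~\ref{lem:jump}(a) gives $K_g(u^-,u^+,n_u)\le\pr{g,\zeta_x\otimes\sigma}$ for all Lipschitz $g$. By approximation from above this yields (iii), and Theorem~\ref{thm:main} applies.
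\end{proof}

\begin{remark}
The proofs in Sections~\ref{sc:local}--6 are unchanged if all integrands $f,g,h$ are required to depend on $F$ only through $\Fs$, because $Qf$ inherits this property. Theorem~\ref{thm:main} then characterizes the Young measures generated by the pairs $(u_j,\E u_j)$. Corollary~\ref{cor:rot} then becomes \cite[Theorem~1.1]{DR} for $\lambda(\partial\Omega)=0$, with nonnegative test functions.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{AB} J.-J. Alibert, G. Bouchitt\'e, \emph{Non-uniform integrability and generalized Young measures}, J. Convex Anal. 4 (1997).
\bibitem{ACD} L. Ambrosio, A. Coscia, G. Dal Maso, \emph{Fine properties of functions with bounded deformation}, Arch. Ration. Mech. Anal. 139 (1997).
\bibitem{AR} A. Arroyo-Rabasa, \emph{Characterization of generalized Young measures generated by $\mathcal A$-free measures}, arXiv:1908.03186.
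\bibitem{BKK} M. Ba\'{\i}a, S. Kr\"omer, M. Kru\v{z}\'{\i}k, \emph{Generalized $W^{1,1}$-Young measures and relaxation of problems with linear growth}, arXiv:1611.04160.
\bibitem{CCS} F. Cagnetti, A. Chambolle, L. Scardia, \emph{Korn and Poincar\'e--Korn inequalities for functions with a small jump set}, Math. Ann. 383 (2022).
\bibitem{Ca} M. Caroccia, \emph{From $\BV^{\mathcal A}$ to $\BV$: an endpoint Korn estimate}, arXiv:2609.13103.
\bibitem{CFV} M. Caroccia, M. Focardi, N. Van Goethem, \emph{On the integral representation of variational functionals on BD}, arXiv:1907.11478.
\bibitem{CKN} J. Cheeger, B. Kleiner, A. Naor, \emph{Compression bounds for Lipschitz maps from the Heisenberg group to $L_1$}, Acta Math. 207 (2011).
\bibitem{DR16} G. De Philippis, F. Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. 184 (2016).
\bibitem{DR} G. De Philippis, F. Rindler, \emph{Characterization of generalized Young measures generated by symmetric gradients}, arXiv:1604.04097.
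\bibitem{DM} R. DiPerna, A. Majda, \emph{Oscillations and concentrations in weak solutions of the incompressible fluid equations}, Comm. Math. Phys. 108 (1987).
\bibitem{FM} I. Fonseca, S. M\"uller, \emph{Relaxation of quasiconvex functionals in $\BV(\Omega,\R^p)$ for integrands $f(x,u,\nabla u)$}, Arch. Ration. Mech. Anal. 123 (1993).
\bibitem{Fr} M. Friedrich, \emph{A piecewise Korn inequality in SBD and applications to embedding and density results}, SIAM J. Math. Anal. 50 (2018).
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988).
\bibitem{KKK} A. Ka{\l}amajska, S. Kr\"omer, M. Kru\v{z}\'{\i}k, \emph{Weak lower semicontinuity by means of anisotropic parametrized measures}, arXiv:1704.00368.
\bibitem{KP} D. Kinderlehrer, P. Pedregal, \emph{Characterizations of Young measures generated by gradients}, Arch. Ration. Mech. Anal. 115 (1991).
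\bibitem{KK} B. Kirchheim, J. Kristensen, \emph{On rank one convex functions that are homogeneous of degree one}, Arch. Ration. Mech. Anal. 221 (2016).
\bibitem{Kr} J. Kristensen, \emph{Lower semicontinuity in spaces of weakly differentiable functions}, Math. Ann. 313 (1999).
\bibitem{KRa} J. Kristensen, B. Rai\c{t}\u{a}, \emph{Oscillation and concentration in sequences of PDE constrained measures}, arXiv:1912.09190.
\bibitem{KR} J. Kristensen, F. Rindler, \emph{Characterization of generalized gradient Young measures generated by sequences in $W^{1,1}$ and BV}, Arch. Ration. Mech. Anal. 197 (2010).
\bibitem{LN} P. Lahti, Q.-H. Nguyen, \emph{Functions of bounded variation are not dense in the strong BD norm}, arXiv:2610.21343.
\bibitem{Le} A. Lerner, \emph{A pointwise estimate for the local sharp maximal function with applications to singular integrals}, Bull. Lond. Math. Soc. 42 (2010).
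\bibitem{Or} D. Ornstein, \emph{A non-inequality for differential operators in the $L_1$ norm}, Arch. Ration. Mech. Anal. 11 (1962).
\bibitem{Ri} F. Rindler, \emph{A local proof for the characterization of Young measures generated by sequences in BV}, arXiv:1112.5613.
\bibitem{RS} F. Rindler, G. Shaw, \emph{Liftings, Young measures, and lower semicontinuity}, arXiv:1708.04165.
\bibitem{Te} R. Temam, \emph{Mathematical Problems in Plasticity}, Gauthier-Villars, 1985.
\end{thebibliography}

\end{document}
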